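\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\mad}{\mathrm{mad}}

\title{Biplanar graphs have fractional chromatic number\\ less than $11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{biplanar} if it is the union of two planar graphs. We prove that every biplanar graph has fractional chromatic number less than $11$. This establishes the fractional relaxation of the upper bound conjectured by Gethner for Ringel's Earth--Moon problem. The same method shows that every graph $G$ has fractional chromatic number at most $\frac23(\mad(G)+1)+\frac13\omega(G)$, a Reed-type bound in terms of the maximum average degree.
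\end{abstract}

\section{Introduction}

In an \emph{$(a:b)$-coloring} of a graph $G$, each vertex receives $b$ colors from a palette of size $a$, and no color appears on both ends of an edge. The \emph{fractional chromatic number} $\chi_f(G)$ is the least value of $a/b$ over all such colorings. It lies between the clique number $\omega(G)$ and the chromatic number $\chi(G)$; see \cite{SU} for background. All graphs in this paper are finite and simple.

Let $\mad(G)$ denote the largest average degree of a subgraph of $G$. Greedy coloring gives $\chi(G)\le\mad(G)+1\le\Delta(G)+1$, and much work has gone into improving these bounds when large cliques are absent. Reed \cite{Reed} conjectured that $\chi(G)\le\lceil\frac12(\Delta(G)+1+\omega(G))\rceil$, and proved that $\chi_f(G)\le\frac12(\Delta(G)+1+\omega(G))$; see \cite{MR}. Less is known about the average degree. Answering a question of Kostochka and Yancey \cite{KY}, Kelly and Postle \cite{KP1} found a very small $\varepsilon>0$ such that the list chromatic number is at most $\lceil(1-\varepsilon)(\mad(G)+1)+\varepsilon\omega(G)\rceil$ whenever $\omega(G)\le\mad(G)-\log^{10}\mad(G)$. For fractional coloring with degree-dependent demands see \cite{KP2,DDMNS}, and for asymptotic bounds on degenerate graphs without short cycles see \cite{ADN}.

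A classical instance of this question is the Earth--Moon problem of Ringel \cite{Ringel}, which asks for the largest chromatic number of a \emph{biplanar} graph, that is, of a union of two planar graphs. Euler's formula shows that biplanar graphs have average degree less than $12$, and hence are $12$-colorable. Sulanke found a $9$-chromatic example, the join of $K_6$ and $C_5$; see \cite{Gardner}. Gethner \cite{Gethner} conjectured that the answer is $11$. Biplanar graphs do not contain $K_9$ \cite{BHK,Tutte}, but their maximum degree is unbounded, so Reed's theorem does not apply. To our knowledge, no bound below $12$ was known even for their fractional chromatic number.

Dvo\v{r}\'ak and Hu \cite{DH} showed that the fractional relaxation of Steinberg's coloring problem can be attacked by discharging in a minimal counterexample. We likewise relax the Earth--Moon problem and prove the fractional relaxation of Gethner's upper bound.

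\begin{theorem}\label{main}
Every biplanar graph $G$ satisfies $\chi_f(G)<11$.
\end{theorem}

By linear programming duality, this is equivalent to the following statement about independent sets.

\begin{corollary}
If the vertices of a non-empty biplanar graph are given positive weights, then some independent set carries more than $\frac1{11}$ of the total weight.
\end{corollary}

Our argument gives no new bound on the ordinary chromatic number, so it does not resolve the Earth--Moon problem itself. Nor do we expect the constant $11$ to be optimal. Sulanke's graph has fractional chromatic number $\frac{17}{2}$, which leaves a gap.

\begin{problem}
What is the supremum of the fractional chromatic numbers of biplanar graphs?
\end{problem}

A simpler version of the proof applies to all graphs.

\begin{theorem}\label{general}
Every non-empty graph $G$ satisfies
\[
\chi_f(G)\le\tfrac23\bigl(\mad(G)+1\bigr)+\tfrac13\,\omega(G).
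\]
\end{theorem}

Thus the fractional analogue of the bound of Kelly and Postle holds with $\varepsilon=\frac13$, without rounding and without any restriction on the parameters. Equality holds for complete graphs, and $C_5$ shows that $\varepsilon$ cannot exceed $\frac12$. We do not know whether $\varepsilon=\frac12$ works. If it does, the constant in Theorem~\ref{main} drops to $\frac{21}{2}$.

In the reducible configurations of \cite{DH}, a vertex gains room whenever two of its neighbors share a color. A similar saving appears in our proof, counted on a single random color class of an optimal fractional coloring. By duality, this class is an independent set of maximum weight for a suitable weight function. When all weights are equal, the vertices whose only neighbor in the class is a given vertex form a clique. This observation is due to Fajtlowicz \cite{Faj}, and it also underlies Reed's theorem. For unequal weights it fails, and the new part of our proof is a set of weight-dependent discharging rules that replaces it.

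\section{Colorability of neighborhoods}

We begin with the consequences of biplanarity that we need. We use only two facts: a biplanar graph with $n\ge3$ vertices has at most $6n-12$ edges, and $K_9$ is not biplanar \cite{BHK,Tutte}. The \emph{join} of two graphs is obtained from their disjoint union by adding all edges between them.

\begin{lemma}\label{join}
Let $j\in\{1,\ldots,7\}$. If the join of $K_{8-j}$ and a graph $R$ is biplanar, then $\chi(R)\le\frac32j$.
\end{lemma}
\begin{proof}
Since $K_9$ is not biplanar, $\omega(R)\le j$. This settles the case $j=1$. Let $j\ge2$ and $c=\lfloor 3j/2\rfloor$, and suppose that $R$ is not $c$-colorable. Let $R'$ be a minimal subgraph of $R$ that is not $c$-colorable, and say it has $r$ vertices and $e$ edges. Then $R'$ is connected and has minimum degree at least $c$, so $r\ge c+1$ and $2e\ge cr$. Counting the edges of the join of $K_{8-j}$ and $R'$ gives
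\[
\binom{8-j}{2}+(8-j)r+e\le6(r+8-j)-12.
\]
The resulting bounds are as follows.
\[
\begin{array}{c|cccccc}
j&2&3&4&5&6&7\\ \hline
c&3&4&6&7&9&10\\
e\le&9&r+8&2r+6&3r+3&4r-1&5r-6
\end{array}
\]
For $j\in\{6,7\}$ they contradict $2e\ge cr$. For $j\in\{4,5\}$ they give $r\le6$, contrary to $r\ge c+1$.

Let $j\in\{2,3\}$. As $R'\ne K_{c+1}$, Brooks' theorem shows that $R'$ has a vertex of degree greater than $c$, and so $2e>cr$. If $j=2$, then $r\le5$. This is impossible, since $R'$ is triangle-free and has minimum degree at least three.

If $j=3$, then $r\le7$, so the complement of $R'$ has maximum degree at most two. Its components are paths and cycles, and at most one of them is an odd cycle of length at least five. Such a cycle can be covered by one more clique than its independence number. Every other component can be covered by as many cliques as its independence number. Hence $\chi(R')\le\omega(R')+1\le4$, a contradiction.
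\end{proof}

Our discharging rules use the function $h:[0,1]\to[0,3]$ defined by
\[
h(s)=\begin{cases}
s+2s^2&\text{if }0\le s\le\frac12,\\
6s-2s^2-\frac32&\text{if }\frac12\le s<1,\\
3&\text{if }s=1.
\end{cases}
\]

\begin{lemma}\label{hprop}
The function $h$ has the following properties.
\begin{itemize}
\item[(1)] The function $h(s)-s$ is non-negative and non-decreasing on $[0,1]$, and it is at most $\frac32$ for $s<1$.
\item[(2)] $h(s)\ge3s-\frac12$ for $0\le s\le1$.
\item[(3)] $h(s)+h(1-s)=\frac52-\min(s,1-s)$ for $0<s<1$.
\end{itemize}
\end{lemma}
\begin{proof}
On the three parts of the domain, $h(s)-s$ equals $2s^2$, $5s-2s^2-\frac32$ and $2$, respectively. This gives (1). Similarly, $h(s)-3s+\frac12$ equals $2(s-\frac12)^2$, $(2s-1)(1-s)$ and $\frac12$, which gives (2). For $0<s\le\frac12$ we have $h(1-s)=\frac52-2s-2s^2$, and (3) follows by symmetry.
\end{proof}

\begin{lemma}\label{budget}
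Let $u$ be a vertex of a biplanar graph. Let $z:N(u)\to[0,1]$ be a function such that $\sum_{v\in J}z(v)\le1$ for every independent set $J\subseteq N(u)$. Then
\[
\sum_{v\in N(u)}h(z(v))\le21.
\]
\end{lemma}
\begin{proof}
For $0\le t<\frac12$, define
\[
\psi_t(s)=\begin{cases}
1&\text{if }s\ge1-t,\\
\frac23s&\text{if }t<s<1-t,\\
0&\text{if }s\le t.
\end{cases}
\]
We claim that
\begin{equation}\label{eq:psi}
\sum_{v\in N(u)}\psi_t(z(v))\le7.
\end{equation}
Let $Q=\{v\in N(u):z(v)\ge1-t\}$ and $R=\{v\in N(u):t<z(v)<1-t\}$. If $v\in Q$ and $v'\in Q\cup R$ are distinct, then $z(v)+z(v')>1$, so they are adjacent. Thus $Q\cup\{u\}$ is a clique, and each of its vertices is adjacent to all of $R$. Since the graph does not contain $K_9$, we have $|Q|\le7$, and $R=\emptyset$ if $|Q|=7$. If $|Q|<7$, then Lemma~\ref{join} with $j=7-|Q|$ partitions $R$ into at most $\frac32(7-|Q|)$ independent sets. In both cases $\sum_{v\in R}z(v)\le\frac32(7-|Q|)$, which proves (\ref{eq:psi}).

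The integral $\int_0^{1/2}\psi_t(s)\,dt$ equals $\frac23s^2$ for $s\le\frac12$, and it equals $\frac23s(1-s)+s-\frac12$ for $s\ge\frac12$. Therefore, for all $s\in[0,1]$,
\[
h(s)=\frac32\psi_0(s)+3\int_0^{1/2}\psi_t(s)\,dt.
\]
By (\ref{eq:psi}), the sum in the statement is at most $\frac32\cdot7+3\cdot\frac12\cdot7=21$.
\end{proof}

\section{Properties of a minimal counterexample}

A non-empty graph is \emph{critical} if deleting any vertex decreases its fractional chromatic number, where the empty graph has fractional chromatic number $0$. Deleting a vertex preserves biplanarity and increases neither $\mad$ nor $\omega$. Hence a counterexample to Theorem~\ref{main} or Theorem~\ref{general} with the fewest vertices is critical.

For a function $w$ on the vertices and a vertex set $X$, we write $w(X)=\sum_{v\in X}w(v)$. We use the standard linear programming description of $\chi_f$; see \cite{SU}. It states that $\chi_f(G)$ equals each of the following two quantities.
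\begin{itemize}
\item The minimum of $\sum_Iy_I$ over non-negative numbers $y_I$, indexed by the independent sets of $G$, such that $\sum_{I\ni v}y_I\ge1$ for every vertex $v$.
\item The maximum of $w(V(G))$ over non-negative functions $w$ such that $w(I)\le1$ for every independent set $I$.
\end{itemize}

\begin{lemma}\label{dual}
Let $G$ be a critical graph and let $k=\chi_f(G)$. There exist a function $w:V(G)\to(0,\infty)$ and a random independent set $I$ of $G$ such that
\begin{itemize}
\item[(1)] $I$ always has the maximum weight $w(I)$ among the independent sets of $G$, and
\item[(2)] every vertex belongs to $I$ with probability exactly $1/k$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y$ and $w$ be optimal solutions of the two programs. If $w(v)=0$ for some vertex $v$, then the restriction of $w$ to $G-v$ shows that $\chi_f(G-v)\ge k$, contrary to criticality. So $w$ is positive. Furthermore,
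\[
k=\sum_vw(v)\le\sum_vw(v)\sum_{I\ni v}y_I=\sum_Iy_Iw(I)\le\sum_Iy_I=k.
\]
Equality holds throughout. Hence $\sum_{I\ni v}y_I=1$ for every $v$, and $w(I)=1$ whenever $y_I>0$. It remains to choose each independent set $I$ with probability $y_I/k$.
\end{proof}

Let $w$ be a positive function on $V(G)$ and let $I$ be an independent set of maximum weight. For $v\notin I$, let $N_I(v)=N(v)\cap I$. For $u\in N_I(v)$, define
\begin{equation}\label{eq:z}
z(u,v)=\max\left\{0,\ \frac{w(v)-w(N_I(v)\setminus\{u\})}{w(u)}\right\}.
\end{equation}
For example, if $u$ is the only neighbor of $v$ in $I$, then $z(u,v)=w(v)/w(u)$.

\begin{lemma}\label{exchange}
In this situation, the following claims hold.
\begin{itemize}
\item[(1)] Every vertex $v\notin I$ satisfies $w(N_I(v))\ge w(v)$. In particular, $N_I(v)\ne\emptyset$, and $z(u,v)\le1$ for all $u\in N_I(v)$.
\item[(2)] If $u\in I$ and $J\subseteq N(u)$ is independent, then $\sum_{v\in J}z(u,v)\le1$.
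\end{itemize}
\end{lemma}
\begin{proof}
Let $J$ be an independent set disjoint from $I$, and let $X=\bigcup_{v\in J}N_I(v)$. The set $(I\setminus X)\cup J$ is independent, so $w(J)\le w(X)$. Taking $J=\{v\}$ gives (1).

For (2), we may discard the vertices $v\in J$ with $z(u,v)=0$. Then
\[
w(J)\le w(X)\le w(u)+\sum_{v\in J}w(N_I(v)\setminus\{u\}),
\]
and rearranging gives the claim.
\end{proof}

\section{Discharging}

\subsection{Notation}

Throughout this section, $G$ is a critical graph with $n$ vertices and average degree $d$, and $k=\chi_f(G)$. Let $w$ and $I$ be given by Lemma~\ref{dual}.

We use two systems of rules: system A for Theorem~\ref{general} and system B for Theorem~\ref{main}. Each consists of constants $\beta$, $\gamma$ and $\lambda$, a function $p$ on $[0,1]$, and a number $c(u,v)$ for each ordered pair of adjacent vertices.

\begin{description}
\item[System A.] Let $\beta=\omega(G)-1$, $\gamma=2$ and $\lambda=3$. Let $p(s)=1$ if $s>\frac12$, and $p(s)=0$ otherwise. Let
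\[
c(u,v)=\begin{cases}
1&\text{if }2w(u)\le w(v),\\
3&\text{if }w(u)\ge2w(v),\\
2&\text{otherwise.}
\end{cases}
\]
\item[System B.] Let $\beta=21$, $\gamma=\frac92$, $\lambda=\frac{15}2$ and $p=h$. Let
\[
c(u,v)=\begin{cases}
\frac32+h\bigl(w(u)/w(v)\bigr)&\text{if }w(u)\le w(v),\\[2pt]
\frac{15}2-h\bigl(w(v)/w(u)\bigr)&\text{if }w(u)\ge w(v).
\end{cases}
\]
Both expressions equal $\frac92$ when $w(u)=w(v)$.
\end{description}

In both systems, the numbers $c(u,v)$ do not depend on $I$, and every edge $uv$ satisfies
\begin{equation}\label{eq:edge}
c(u,v)+c(v,u)=2\gamma.
\end{equation}

\subsection{Initial charge and discharging rules}

Give each vertex $u\in I$ the charge $\ch_0(u)=\beta+\sum_{v\in N(u)}c(u,v)$, and each vertex $v\notin I$ the charge $\ch_0(v)=-\lambda$. By Lemma~\ref{dual}(2) and (\ref{eq:edge}), the expected total charge is
\begin{equation}\label{eq:total}
\frac{\beta n+2\gamma|E(G)|}{k}-\lambda\Bigl(1-\frac1k\Bigr)n
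=\frac nk\bigl(\beta+\gamma d-\lambda(k-1)\bigr).
\end{equation}
For each outcome of $I$, the charge is moved by the following two rules.
\begin{description}
\item[R1] Each vertex $u\in I$ sends $c(u,v)$ to each neighbor $v$.
\item[R2] Each vertex $u\in I$ sends a further $p(z(u,v))$ to each neighbor $v$.
\end{description}
We write $\ch$ for the resulting charge. For the rest of this section, fix an outcome of $I$. By Lemma~\ref{dual}(1), Lemma~\ref{exchange} applies to it.

\subsection{Final charges of vertices in $I$}

\begin{lemma}\label{inside}
In system A, every vertex $u\in I$ satisfies $\ch(u)\ge0$. If $G$ is biplanar, the same holds in system B.
\end{lemma}
\begin{proof}
After R1, the vertex $u$ has charge $\beta$. By Lemma~\ref{exchange}(2), the neighbors $v$ of $u$ with $z(u,v)>\frac12$ are pairwise adjacent, so there are at most $\omega(G)-1$ of them. Hence in system A, the vertex $u$ sends at most $\beta$ by R2. In system B, it sends at most $21=\beta$ by Lemmas~\ref{exchange} and \ref{budget}.
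\end{proof}

\subsection{Final charges of the remaining vertices}

Consider a vertex $v\notin I$ with $N_I(v)=\{u_1,\ldots,u_m\}$. Let $a_i=w(u_i)/w(v)$, with the indices chosen so that $a_1\ge\cdots\ge a_m>0$. Let $\sigma=a_1+\cdots+a_m-1$ and $z_i=z(u_i,v)$. By Lemma~\ref{exchange}(1), we have $m\ge1$ and $\sigma\ge0$. By (\ref{eq:z}),
\begin{equation}\label{eq:zi}
z_i=\max\{0,\ 1-\sigma/a_i\}.
\end{equation}
Let $M$ be the total amount that $v$ receives, so that $\ch(v)=M-\lambda$.

\begin{lemma}\label{outsideA}
In system A, every vertex $v\notin I$ satisfies $\ch(v)\ge0$.
\end{lemma}
\begin{proof}
Each $u_i$ sends at least $1$ by R1. So $M\ge3$ if $m\ge3$, or if $a_1\ge2$, or if $m=2$ and $a_1>\frac12$. Two cases remain.

If $m=2$ and $a_1\le\frac12$, then $\sigma=0$ and $z_1=z_2=1$. Each of $u_1$ and $u_2$ sends $1$ by each rule, and so $M=4$.

If $m=1$ and $a_1<2$, then $a_1\ge1$ and $z_1=1/a_1>\frac12$. The vertex $u_1$ sends $2$ by R1 and $1$ by R2, and so $M=3$.
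\end{proof}

For system B, we distinguish whether $v$ has a neighbor in $I$ at least as heavy as itself.

\begin{lemma}\label{outsideB1}
In system B, if $v\notin I$ and $a_1\ge1$, then $\ch(v)\ge0$.
\end{lemma}
\begin{proof}
Let $x=1/a_1$. By R1, each $u_i$ sends at least $\frac32$, and it sends at least $\frac92$ if $a_i\ge1$. Hence $M\ge\frac{15}2$ if $m\ge3$, or if $m=2$ and $a_2\ge1$.

If $m=1$, then $z_1=x$, and so $M=\frac{15}2-h(x)+h(x)=\frac{15}2$.

Finally, let $m=2$ and $a_2<1$. Then $z_1=x(1-a_2)$, and
\[
M\ge9-h(x)+h(z_1)+h(a_2).
\]
If $x=1$, then $h(z_1)+h(a_2)\ge2$ by Lemma~\ref{hprop}(3), and so $M\ge8$. If $x<1$, then Lemma~\ref{hprop}(1) gives
\[
h(z_1)+h(a_2)\ge x(1-a_2)+a_2\ge x\ge h(x)-\tfrac32,
\]
and so $M\ge\frac{15}2$.
\end{proof}

\begin{lemma}\label{outsideB2}
In system B, if $v\notin I$ and $a_1<1$, then $\ch(v)\ge0$.
\end{lemma}
\begin{proof}
Since $\sigma\ge0$, we have $m\ge2$. Moreover,
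\begin{equation}\label{eq:M}
M=\frac32m+\sum_{i=1}^mh(a_i)+\sum_{i=1}^mh(z_i).
\end{equation}
Thus $M\ge\frac{15}2$ if $m\ge5$. By Lemma~\ref{hprop}(2), we have $\sum_ih(a_i)\ge3(1+\sigma)-\frac m2$, and consequently
\begin{equation}\label{eq:M2}
M\ge m+3+3\sigma+\sum_{i=1}^mh(z_i).
\end{equation}

\smallskip
\textbf{Case $m=4$:} If $\sigma\ge\frac16$, then (\ref{eq:M2}) gives $M\ge\frac{15}2$. Otherwise, since $a_1\ge\frac14$, we have $z_1\ge\frac13$ by (\ref{eq:zi}). Then $h(z_1)\ge\frac12$ by Lemma~\ref{hprop}(2), and (\ref{eq:M2}) again gives $M\ge\frac{15}2$.

\smallskip
\textbf{Case $m=3$:} By (\ref{eq:M2}), it suffices to show that $\sum_ih(z_i)\ge\frac32-3\sigma$. We may therefore assume that $\sigma<\frac12$. If $a_1\le\frac23$, then (\ref{eq:zi}) gives $z_i\ge\frac32\max\{0,a_i-\sigma\}$ for each $i$. By Lemma~\ref{hprop}(1),
\[
\sum_{i=1}^3h(z_i)\ge\sum_{i=1}^3z_i\ge\frac32\sum_{i=1}^3(a_i-\sigma)=\frac32-3\sigma.
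\]
If $a_1>\frac23$, then $z_1\ge1-\frac32\sigma$. By Lemma~\ref{hprop}(2), we have $h(z_1)\ge\frac52-\frac92\sigma\ge\frac32-3\sigma$.

\smallskip
\textbf{Case $m=2$:} For $i\in\{1,2\}$, let $t_i=\min(a_i,1-a_i)$, so that $0<t_i\le\frac12$. Since $1/a_1\ge2-a_1$,
\[
z_1=\frac{1-a_2}{a_1}\ge(1-a_2)+(1-a_1)(1-a_2)\ge(1-a_2)+t_1t_2.
\]
As $h(s)-s$ is non-decreasing, it follows that $h(z_1)\ge h(1-a_2)+t_1t_2$. In the same way, $h(z_2)\ge h(1-a_1)+t_1t_2$. Now (\ref{eq:M}) and Lemma~\ref{hprop}(3) give
\[
M\ge3+\Bigl(\frac52-t_1\Bigr)+\Bigl(\frac52-t_2\Bigr)+2t_1t_2
=\frac{15}2+\frac{(1-2t_1)(1-2t_2)}2\ge\frac{15}2.\qedhere
\]
\end{proof}

\section{Fractional colorability of sparse graphs}

It remains to compare the final charges with the expected initial charge. The rules preserve the total charge. Hence, if all final charges are non-negative for every outcome of $I$, then (\ref{eq:total}) gives
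\begin{equation}\label{eq:final}
\lambda(k-1)\le\beta+\gamma d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that the theorem fails, and let $G$ be a counterexample with the fewest vertices. Then $G$ is critical. Let $k=\chi_f(G)$ and let $d$ be the average degree of $G$. By Lemmas~\ref{inside} and \ref{outsideA}, all final charges in system A are non-negative. By (\ref{eq:final}),
\[
3(k-1)\le\omega(G)-1+2d.
\]
Since $d\le\mad(G)$, we obtain $k\le\frac23(\mad(G)+1)+\frac13\omega(G)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem fails, and let $G$ be a biplanar graph with $k=\chi_f(G)\ge11$ and with the fewest vertices. Then $G$ is critical, and its average degree $d$ is less than $12$. By Lemmas~\ref{inside}, \ref{outsideB1} and \ref{outsideB2}, all final charges in system B are non-negative. By (\ref{eq:final}),
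\[
\frac{15}2(k-1)\le21+\frac92d<75.
\]
Hence $k<11$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} P. Allen, A. Dhawan and J. A. Noel, Sharp bounds for the fractional chromatic number of high-girth $d$-degenerate graphs, arXiv:2607.26271 (2026).

\bibitem{BHK} J. Battle, F. Harary and Y. Kodama, Every planar graph with nine points has a nonplanar complement, Bull. Amer. Math. Soc. 68 (1962), 569--571.

\bibitem{DDMNS} E. Davies, A. Dhawan, A. Methuku, H. Nguyen and J. Seo, Fractional colorings of $K_r$-free graphs with local demands, arXiv:2611.04297 (2026).

\bibitem{DH} Z. Dvo\v{r}\'ak and X. Hu, Planar graphs without cycles of length $4$ or $5$ are $(11:3)$-colorable, arXiv:1802.04179 (2018).

\bibitem{Faj} S. Fajtlowicz, On the size of independent sets in graphs, Congr. Numer. 21 (1978), 269--274.

\bibitem{Gardner} M. Gardner, Mathematical games, Scientific American 242 (February 1980).

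\bibitem{Gethner} E. Gethner, To the Moon and beyond, in Graph Theory: Favorite Conjectures and Open Problems 2, Springer, 2018.

\bibitem{KP1} T. Kelly and L. Postle, On the density of critical graphs with no large cliques, Combinatorica 43 (2023).

\bibitem{KP2} T. Kelly and L. Postle, Fractional coloring with local demands and applications to degree-sequence bounds on the independence number, J. Combin. Theory Ser. B 169 (2024).

\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, J. Combin. Theory Ser. B 109 (2014), 73--101.

\bibitem{MR} M. Molloy and B. Reed, Graph Colouring and the Probabilistic Method, Springer, 2002.

\bibitem{Reed} B. Reed, $\omega$, $\Delta$, and $\chi$, J. Graph Theory 27 (1998), 177--212.

\bibitem{Ringel} G. Ringel, F\"arbungsprobleme auf Fl\"achen und Graphen, VEB Deutscher Verlag der Wissenschaften, Berlin, 1959.

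\bibitem{SU} E. R. Scheinerman and D. H. Ullman, Fractional Graph Theory, Wiley, 1997.

\bibitem{Tutte} W. T. Tutte, The non-biplanar character of the complete 9-graph, Canad. Math. Bull. 6 (1963), 319--330.

\end{thebibliography}

\end{document}
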